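\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Long range correlations and the number of sources\\
with uncalibrated detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

PACS: 25.75.Dw, 25.75.Gz

keywords: long-range correlations, factorial moments, secondary interactions

\begin{abstract}
The number of sources behind long-range rapidity correlations can be tested
even if every detector is contaminated by secondaries with an unknown
distribution. For $k$ arbitrarily correlated sources it is enough to measure
moments up to third order in $k+1$ bins, the smallest number possible. The same
data generically determine the backgrounds. The exact number of constraints is
found for all numbers of sources and bins and all orders, also when the
background depends on the source and noise is added. Explicit relations are
given for the ALICE geometry.
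\end{abstract}

\section{Introduction}

Correlations between particles far apart in rapidity originate early in the
collision. In the simplest hydrodynamic picture \cite{LB} all rapidity bins
share one fluctuating quantity, the total multiplicity. The wounded nucleon
model \cite{WN} has two kinds of sources and the dual parton model \cite{DPM}
has three. A similar distinction arises when the fluctuating rapidity density
is expanded in a few modes \cite{BT,PCA}. One would therefore like to read the
number $k$ of sources, or of modes, directly from the data.

Bialas and Zalewski proposed to use joint factorial moments in several
separated bins for this purpose \cite{BZ2}. In \cite{BZ3} they included the
secondaries produced in front of the forward counters. They considered one
source, a symmetric collision and three bins, of which the central one is free
of background, and found five constraints on the moments up to third order.

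Related questions have been studied since. Three-bin moments were evaluated for
superposition models with a universal emission law \cite{OB}, and composition
and unfolding formulae are known to all orders \cite{BO}. A non-binomial
detector response can be corrected for if it is known \cite{NKE}. For identical
sources, Andronov recently found all combinations of two-bin cumulants which do
not depend on the distribution of the number of sources \cite{AND}. In
statistics, the number of constraints is known for linear factor models with
additive noise, at second order \cite{LED} and at higher orders \cite{AS}, but
these models contain no cascades. To our knowledge, none of these results gives
a test for several correlated sources when the cascades in all detectors are
unknown.

In this paper we construct such a test. With $k$ sources and $B$ bins, the
generating function is constant along $B-k$ directions. A cascade only changes
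one variable into a function of itself. The observed generating function thus
obeys $B-k$ differential equations, from which the unknown coefficients can be
eliminated by linear algebra\footnote{For $k=1$, $B=2$ this gives the classical
criterion of Saint-Robert \cite{SR}. The null space of a mixing matrix was used
by Lyu and Fu \cite{LF} to remove unknown distortions of signals. There the
distortion acts on the measured values, here on the arguments of a generating
function.}.

We shall show that $k+1$ bins and moments of third order suffice for every $k$,
with no clean detector. We also obtain the complete set of constraints at any
order, and a formula for the backgrounds. We then let the background depend on
the source, add an arbitrary noise, and again find the exact number of
constraints. Even then $k+1$ bins are enough, at the price of a higher order.

Section 2 formulates the problem and Section 3 gives the test. The more general
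background is treated in Sections 4 and 5, and the ALICE geometry in Section 6.
The last section contains a summary and comments.

\section{Multibin correlations from several sources}

Let $n_b$ be the number of counts in bin $b=1,\dots,B$. We use the generating
function and factorial moments
\begin{equation}
G(t)=\Big\langle\prod_b(1+t_b)^{n_b}\Big\rangle,\qquad
F_{ab\dots}=\partial_a\partial_b\cdots G(0).
\end{equation}
The indices label bins, so that e.g. $F_{aac}=\langle n_a(n_a-1)n_c\rangle$ for
$a\ne c$. We assume $F_a>0$ and $F_{ac}>0$ for $a\neq c$. Moments are measured
up to order $r\ge2$, and all generating functions are understood as Taylor
series cut at degree $r$. There are $\binom{B+r}{r}-1$ such moments.

Source $i=1,\dots,k$ emits $N_i$ particles. The joint distribution of the $N_i$
is arbitrary, with generating function
$\Phi(u)=\langle\prod_i(1+u_i)^{N_i}\rangle$. Each particle of source $i$ falls
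independently into bin $b$ with probability $p_{ib}$, where
$\sum_bp_{ib}\le1$. There it gives a random number $\nu$ of counts,
independently of the other particles. With
$h_b(t)=\langle(1+t)^\nu\rangle-1$ we have
\begin{equation}
G(t)=\Phi(u_1,\dots,u_k),\qquad u_i=\sum_bp_{ib}\,h_b(t_b). \label{model}
\end{equation}
A bin is called clean if $h_b$ is linear, i.e. if there are only losses. The
number of the other, contaminated, bins is denoted by $d$. Ref.~\cite{BZ3}
deals with the symmetric case of $k=1$, $B=3$, $d=2$.

The rows of the matrix $P=(p_{ib})$ are the rapidity profiles of the sources.
Only their linear span matters, since a linear change of the $u_i$ can be
absorbed in $\Phi$. Thus the form (\ref{model}) holds for any number of sources
whose profiles span $k$ dimensions. It also holds for Poisson emission from a
density which is a random combination of $k$ fixed shapes. We take $P$ of rank
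$k$ and put
\begin{equation}
W=\{w\in\mathbb R^B:\ Pw=0\},\qquad m=\dim W=B-k .
\end{equation}
For $B\le k$ every bin can have its own source and any distribution is
possible. We therefore assume $m\ge1$.

The moments are polynomials in the $p_{ib}$ and in the Taylor coefficients of
$\Phi$ and $h_b$. The number of constraints is the number of moments minus the
generic rank of the Jacobian of this polynomial map. ``Generic'' means outside
the zeros of some nonzero polynomial in the parameters.

The physically allowed parameters contain an open set\footnote{The moments up
to order $r$ of the distributions on $\{0,\dots,r\}^k$ form a convex set. It
lies in no hyperplane, because a nonzero polynomial of degree at most $r$
cannot vanish on this grid. Hence it has an interior.}. Consequently, to show
that a determinant is nonzero for generic physical parameters, it is enough to
find one real point, physical or not, at which it is nonzero. We use this
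repeatedly.

\section{Background in all detectors}

It is convenient to rescale $t_b\to t_b/F_b$, so that the derivatives of $G$
become
\begin{equation}
f_a=1,\qquad f_{ab}=\frac{F_{ab}}{F_aF_b},\qquad
f_{abc}=\frac{F_{abc}}{F_aF_bF_c},\quad\dots
\end{equation}
We also absorb the slope of $h_b$ in $P$, so that
$h_b(t)=t+\eta_bt^2/2+\dots$. Differentiating (\ref{model}) we obtain, through
degree $r-1$,
\begin{equation}
\sum_b\frac{w_b}{h_b'(t_b)}\,\partial_bG=0\qquad\text{for all }w\in W.
\label{pde}
\end{equation}
Conversely, suppose that (\ref{pde}) holds for some $h_b$ of this form and some
space $W$ of dimension $m$. In the variables $x_b=h_b(t_b)$ the Taylor
polynomial of $G$ is then constant along $W$. It depends only on $k$ linear
forms in the $x_b$, which is (\ref{model}). Apart from the positivity of
probabilities, (\ref{pde}) is thus equivalent to the model.

The coefficients of $1$, $t_a$ and $t_at_c$ ($a\ne c$) in (\ref{pde}) give
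\begin{equation}
\sum_bw_b=0,\qquad \sum_bw_bf_{ab}=w_a\eta_a,\qquad
\sum_bw_bf_{abc}=(w_a\eta_a+w_c\eta_c)f_{ac}. \label{low}
\end{equation}
The second relation eliminates the background from the third. Define a matrix
$M$ with $B$ columns, labelled by $b$. Its first row is $(1,\dots,1)$, and it
has one more row for each pair $a<c$,
\begin{equation}
M_{ac,\,b}=\frac{f_{abc}}{f_{ac}}-f_{ab}-f_{bc}. \label{M}
\end{equation}
Then $Mw=0$ for all $w\in W$, and therefore
\begin{equation}
\operatorname{rank}M\le k. \label{test}
\end{equation}
This is the test. It contains only uncorrected moments up to third order.

In fact no element of $M$ depends on the background. Among the moments in
(\ref{M}), the background changes only
$f_{aa}\to f_{aa}+\eta_a$ and $f_{aac}\to f_{aac}+\eta_af_{ac}$, and the two
shifts cancel.

Generically the rank in (\ref{test}) is exactly $k$. To see this, take
$p_{ib}>0$ for $b=i$ and for $b>k$, and $p_{ib}=0$ otherwise. Take any $\Phi$
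with positive first and second derivatives, and add to it $s\sum_iu_i^3$. The
moments of first and second order do not change. The row $(a,c)=(i,B)$ of $M$
receives the $i$-th profile multiplied by a nonzero constant times $s$. For
large $s$ these $k$ rows are independent. In the same example, and hence
generically, each bin $a$ has some $w\in W$ with $w_a\ne0$.

The data therefore give $W=\ker M$. They also give the backgrounds. Putting all
variables except $t_a$ equal to zero in (\ref{pde}), we find
\begin{equation}
h_a'(t)=-\,\frac{w_a\,\partial_aG(te_a)}{\sum_{b\ne a}w_b\,\partial_bG(te_a)},
\label{cal}
\end{equation}
where $e_a$ is the unit vector of bin $a$. The denominator equals $-w_a\ne0$ at
$t=0$. Hence the moments up to order $r$ fix $h_a$ through degree $r$, i.e. the
ratios $\langle\nu(\nu-1)\cdots(\nu-j+1)\rangle/\langle\nu\rangle$ for
$j\le r$. The mean $\langle\nu\rangle$ itself enters only multiplied by
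$p_{ia}$ and remains unknown. Once a basis of profiles is chosen, $\Phi$
follows from (\ref{model}).

This also gives all constraints of higher order. Suppose that the measured $M$
has rank $k$ and that no component vanishes identically on its kernel (for
$k=1$ both conditions follow from (\ref{test})). Then the moments have the form
(\ref{model}), with real parameters, {\em if and only if} the functions
(\ref{cal}) are constant in the clean bins and satisfy (\ref{pde}) with
$W=\ker M$.

Let us count these constraints, returning to the unscaled variables. The span
of the profiles has $km$ parameters, $\Phi$ has $\binom{k+r}{r}-1$, and each
contaminated bin has $r-1$. We have just shown that for $r\ge3$ all of them are
generically determined by the data. The Jacobian thus has full rank, and the
number of constraints is
\begin{equation}
{\cal N}=\max\left\{0,\ \binom{B+r}{r}-\binom{k+r}{r}-k(B-k)-d(r-1)\right\}.
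\label{N1}
\end{equation}

This formula holds also for $r=2$. The vector of first moments is then
$P^T\phi$, and the matrix of second moments is $P^TSP$ plus $d$ free diagonal
terms, where $\phi=\Phi'(0)$ and $S=\Phi''(0)$. Consider a linear form
$\sum\alpha_a\delta F_a+\sum Q_{ab}\delta F_{ab}$ with symmetric $Q$. It
vanishes on all variations of the parameters precisely when
\[
P\alpha=0,\qquad PQP^T=0,\qquad \phi\alpha^T+2SPQ=0,
\]
and $Q_{bb}=0$ in the contaminated bins. For invertible $S$, choose $y$ with
$2SPy=-\phi$ and a basis $w^1,\dots,w^m$ of $W$. The solutions of the three
displayed equations are
\begin{equation}
\alpha=\sum_iA_iw^i,\qquad
Q_{ab}=y_a\alpha_b+\alpha_ay_b+\sum_{ij}A_{ij}w^i_aw^j_b, \label{second}
\end{equation}
with $A_{ij}$ symmetric. There are $m(m+3)/2$ free coefficients. In $Q_{bb}$
they multiply distinct monomials in $(y_b,w^1_b,\dots,w^m_b)$, and these $d$
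points may be chosen generically. The conditions $Q_{bb}=0$ thus have maximal
rank. They leave $\max\{0,m(m+3)/2-d\}$ independent solutions, as given by
(\ref{N1}).

We conclude that $k+1$ bins, all of them contaminated, give no constraint at
second order and exactly
\begin{equation}
{\cal N}=1+\frac{k(k-1)}2
\end{equation}
constraints at third order. Thus (\ref{test}) works with the smallest possible
number of bins, and at the lowest order possible for that number.

\section{Background depending on the source}

Different sources may produce different resonances or momentum spectra, and
hence different cascades. A detector may also have its own noise. Let us
therefore assume only that the sources emit independent objects (particles or
clusters), each giving counts in at most one bin, with a law which depends on
the source and on the bin. Each bin has in addition an arbitrary noise,
independent of everything else. The generating function of the factorial
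cumulants $K_{ab\dots}$ is now
\begin{equation}
K(t)=\log G=\Psi\Big(\sum_b\gamma_b(t_b)\Big)+\sum_b\kappa_b(t_b).
\label{gen}
\end{equation}
Here $\Psi=\log\Phi$, the $\kappa_b$ describe the noise, and each $\gamma_b$ is
a vector of $k$ unknown functions vanishing at zero. The vectors
$p_b=\gamma_b'(0)$ are the columns of $P$.

The linear part of $\Psi$ can be moved into the $\kappa_b$. After this, the
terms of degree $r$ in $\gamma_b$ do not contribute. Linear changes of the
arguments of $\Psi$ remove $k^2$ more parameters. There remain
\[
\left[\binom{k+r}{r}-1-k\right]+\left[kB(r-1)-k^2\right]+Br
\]
parameters, so the number of constraints is at least
\begin{equation}
{\cal N}'=\max\left\{0,\ \binom{B+r}{r}-\binom{k+r}{r}
-kB(r-1)-Br+k(k+1)\right\}. \label{N2}
\end{equation}
In this section and the next we show that (\ref{N2}) is {\em exact} for all
$k\ge1$, $B>k$ and $r\ge2$.

For $r=2$ the first cumulants and all diagonal elements are free. The argument
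leading to (\ref{second}) applies with $\alpha=0$ and gives
$\max\{0,m(m+1)/2-B\}$. This is the known count of factor analysis \cite{LED},
and it agrees with (\ref{N2}).

Now let $r\ge3$ and $B\ge k+2$. We need a point at which every variation
preserving the cumulants is a linear change of the arguments of $\Psi$. Take
$S=\Psi''(0)$ invertible, and let $W$ contain $(1,\dots,1)$ and
$(1,2,\dots,B)$. Any two components of $w\in W$ can then be prescribed
independently.

For $c\ne b$, the cumulants $K_{bc}$ and $K_{bbc}$ are the $c$-th components of
\begin{equation}
X_b=P^TSp_b,\qquad
Y_b=P^T\left[\Psi'''(0)(p_b,p_b,\cdot)+S\gamma_b''(0)\right]. \label{XY}
\end{equation}
Both vectors are orthogonal to $W$ for all values of the
parameters\footnote{The use of mixed cumulants to find linear relations between
noisy variables goes back to Geary \cite{GE}.}. We choose the $\gamma_b''(0)$
so that $Y_b=X_{b+1}$, with indices taken modulo $B$.

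A variation preserving the cumulants has $\delta X_b=\alpha_be_b$ and
$\delta Y_b=\beta_be_b$. Let $w\in W$ vary together with $W$. Orthogonality
gives
\begin{equation}
\alpha_{b+1}w_{b+1}=-\delta w\cdot X_{b+1}=-\delta w\cdot Y_b=\beta_bw_b .
\end{equation}
Since $w_b$ and $w_{b+1}$ are independent, all $\alpha_b$ and $\beta_b$ vanish.
The $X_b$ span the orthogonal complement of $W$, so $\delta w\in W$. Thus $W$
does not move, and a linear change of the arguments of $\Psi$ makes
$\delta P=0$. Then $\delta X_b=0$ gives $\delta S=0$, and the $\delta\kappa_b$
vanish through degree two.

We continue by induction on $n\ge3$. Suppose that $\delta\Psi$ and
$\delta\kappa_b$ vanish below degree $n$, and $\delta\gamma_b$ below degree
$n-1$. Write $\delta\gamma_b=g_bt_b^{n-1}+\dots$ and
$\delta\kappa_b=\lambda_bt_b^n+\dots$. The part of degree $n$ of $\delta K=0$
reads
\begin{equation}
U(t)\equiv\sum_bt_b^{n-1}\left(g_b^TSPt+\lambda_bt_b\right)
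=-\delta\Psi^{(n)}(Pt), \label{U}
\end{equation}
so $U$ is constant along $W$. For $a\ne c$, the polynomial
$\partial_a\partial_cU$ depends only on $t_a,t_c$, is constant along $W$, and
is homogeneous of positive degree. By our choice of $W$ it vanishes. Hence $U$
is a combination of the $t_b^n$, and constancy along $(1,\dots,1)$ gives $U=0$.

For $n\ge3$ the monomials $t_b^{n-1}t_c$ are all different, so each bracket in
(\ref{U}) vanishes. Its value at $t=(1,\dots,1)$ gives $\lambda_b=0$. Then
$g_b=0$ and $\delta\Psi^{(n)}=0$, which completes the induction.

This proves (\ref{N2}) for $B\ge k+2$. In particular, $k+2$ bins give exactly
three constraints at third order, whatever the value of $k$. For $k=1$ the
vectors (\ref{XY}) are parallel, and the three constraints are
\begin{equation}
K_{bba}K_{bc}=K_{bbc}K_{ba},\qquad a,b,c\ \text{all different}. \label{robust}
\end{equation}

\section{The smallest number of bins}

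It remains to prove (\ref{N2}) for $B=k+1$. We evaluate the Jacobian at points
where the $\gamma_b$ are linear, $\kappa_b=0$, and $W$ is spanned by
$(1,\dots,1)$. Then $K=K^{(2)}+K^{(3)}+\dots$, where $K^{(n)}$ is any
homogeneous polynomial of degree $n$ annihilated by $D=\sum_b\partial_b$. We
take $K^{(2)}=\frac12\sum_b(t_b-\bar t)^2$, where $\bar t$ is the mean of the
$t_b$. Below, $\xi$ and $\zeta$ denote vectors whose components add up to zero,
and $\partial_\xi$ is the derivative along $\xi$. Thus
$\partial_\xi K^{(2)}=\xi\cdot t$.

The first cumulants are free and can be left out. The operator $D$ maps the
polynomials with terms of degrees $2,\dots,r$ onto those with terms of degrees
$1,\dots,r-1$. Its kernel consists precisely of the variations of $\Psi$. It is
therefore enough to find the codimension of the space of polynomials
$E=D\,\delta K$.

Every variation of $\gamma_b$ is a sum of terms $t_b^{j+1}P\xi_{bj}/(j+1)$.
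Such a term contributes $t_b^j\partial_{\xi_{bj}}K$ to $E$. With
$\zeta=\sum_b\xi_{b0}$, and including the noise, we get
\begin{equation}
E=\partial_\zeta K+\sum_b\sum_{j=1}^{r-2}t_b^j\,\partial_{\xi_{bj}}K
+\sum_b\sum_{j=1}^{r-1}\lambda_{bj}t_b^j , \label{E}
\end{equation}
cut at degree $r-1$. This polynomial has $\binom{k+r}{r-1}-1$ coefficients and
depends linearly on $k+kB(r-2)+B(r-1)$ unknowns. The difference of these
numbers is the expression in (\ref{N2}). We thus have to find, in each case, a
$K$ for which the map (\ref{E}) is either onto or one-to-one.

Let us go through the degrees. Degree one is adjusted freely by the
$\lambda_{b1}$. For degree two, denote the components of the arbitrary vector
$\xi_{b1}+\lambda_{b2}e_b$ by $\epsilon_{bc}$. Then
\begin{equation}
\xi_{b1}=\sum_c\epsilon_{bc}(e_c-e_b),\qquad
E^{(2)}=\partial_\zeta K^{(3)}+\sum_{b,c}\epsilon_{bc}t_bt_c . \label{E2}
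\end{equation}
This degree is adjusted freely by the symmetric part of $\epsilon$. In
particular, the map is onto for $r\le3$.

At each degree $n\ge3$, the new unknowns $\xi_{b,n-1}$ and $\lambda_{bn}$
adjust, in a unique way, the coefficients of the $B^2$ monomials
$t_b^{n-1}t_c$. What is left to study is how the {\em other} coefficients
depend on $\zeta$ and on the antisymmetric part of $\epsilon$. If $E=0$ forces
these two to vanish, all remaining unknowns vanish degree by degree. The map is
then one-to-one at this and every larger $r$.

\medskip\noindent{\em (a) Order four.} The other monomials are $t_at_bt_c$ with
three different indices. We take
\[
K^{(3)}=\frac16\sum_{a<b}\tau_{ab}(t_a-t_b)^3,\qquad
K^{(4)}=-\frac16\sum s_{abc}(t_a-t_c)^3(t_b-t_c),
\]
where $\tau_{ba}=-\tau_{ab}$ and the second sum runs over ordered triples of
different bins. The coefficient of $t_at_bt_c$ in $E$ is
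$\partial_a\partial_b\partial_c\partial_\zeta K^{(4)}-T_{abc}$, where
\begin{equation}
T_{abc}=\tau_{bc}(\epsilon_{ab}-\epsilon_{ac})
+\tau_{ca}(\epsilon_{bc}-\epsilon_{ba})
+\tau_{ab}(\epsilon_{ca}-\epsilon_{cb}).
\end{equation}
The term with $s_{abc}$ contributes $s_{abc}(\zeta_a-\zeta_c)$ to its own
triple and nothing to the others.

Consider first five bins, numbered modulo 5, with
$\tau_{i,i+1}=\tau_{i,i+2}=1$. For antisymmetric $\epsilon$ the ten triples
give
\begin{equation}
T_{i,i+1,i+2}=2\epsilon_{i+2,i},\qquad
T_{i,i+1,i+3}=2(\epsilon_{i,i+1}+\epsilon_{i+1,i+3}+\epsilon_{i+3,i}).
\label{five}
\end{equation}
These ten forms determine the ten $\epsilon_{ab}$, so they are independent. The
forms belonging to any subset of the bins are then independent too. Hence the
map is onto for $r=4$ and $k\le4$.

Add a sixth bin with $\tau_{i6}=1$. For antisymmetric $\epsilon$ we have
$T_{i,i+1,6}=2\epsilon_{6i}$. Together with (\ref{five}), this gives fifteen
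independent forms in fifteen variables. Put $s_{i,i+2,6}=s$ for the five
remaining triples, and all other $s_{abc}=0$.

Suppose that $E=0$. By (\ref{E2}),
$\epsilon_{ab}+\epsilon_{ba}=\tau_{ab}(\zeta_a-\zeta_b)$ for $a\ne b$. The
fifteen triples then express these $\epsilon_{ab}$ through the differences of
the $\zeta_a$, with coefficients independent of $s$. The last five equations
become
\[
s(\zeta_i-\zeta_6)=\sum_{j=1}^5Z_{ij}(\zeta_j-\zeta_6),
\]
with $Z$ independent of $s$. For large $s$ all the differences vanish, and so
do $\zeta$ and $\epsilon$.

For more than six bins, note that the equation of a triple involves only
quantities with indices in that triple. For generic $\tau$ and $s_{abc}$ the
conclusion thus holds in every set of six bins at once. The map is one-to-one
for $r\ge4$ and $k\ge5$.

\medskip\noindent{\em (b) Order five.} We now take $K^{(3)}=0$, so that $E=0$
makes $\epsilon$ antisymmetric, and
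\[
K^{(4)}=\frac1{24}\sum_{a<b}\sigma_{ab}(t_a-t_b)^4,\qquad
K^{(5)}=\frac1{120}\sum_{a<b}\rho_{ab}(t_a-t_b)^5,
\]
with $\sigma$ symmetric and $\rho$ antisymmetric. The coefficients of
$t_a^2t_bt_c$ and $t_a^2t_b^2$ in $E=0$ give
\begin{align}
\sigma_{ac}(\epsilon_{ab}+\epsilon_{bc})
&=\sigma_{ab}(\epsilon_{bc}+\epsilon_{ca}), \label{b1}\\
\rho_{ab}(\zeta_a-\zeta_b)
&=2\sigma_{ab}\sum_c(\epsilon_{ac}+\epsilon_{bc}). \label{b2}
\end{align}

For $B\ge4$ take all $\sigma_{ab}=1$ and all $\rho_{ab}\ne0$. Then (\ref{b1})
says that $\epsilon_{ab}=-\epsilon_{ac}$. Three numbers which are pairwise
opposite must vanish, so $\epsilon=0$. Equation (\ref{b2}) then gives
$\zeta=0$.

For $B=3$ take $\sigma_{12}=\sigma_{23}=\rho_{23}=\rho_{31}=1$ and
$\sigma_{31}=\rho_{12}=0$. Equation (\ref{b1}) gives
$\epsilon_{12}=\epsilon_{23}=-\epsilon_{31}$, while (\ref{b2}) for the pair
$(1,2)$ gives $\epsilon_{23}=\epsilon_{31}$. Hence $\epsilon=0$, and the other
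two pairs give $\zeta=0$. The map is one-to-one for $r\ge5$ and $k\ge2$.

\medskip\noindent{\em (c) Two bins.} Take $K=K^{(2)}+(t_1-t_2)^5$. Through
degree four, the only other monomial is $t_1^2t_2^2$. Its coefficient is a
nonzero multiple of $\zeta_1-\zeta_2$, so the map is onto for $r=5$. For
$r\ge6$, the equation $E=0$ first gives $\zeta=0$ and
$\xi_{11}=\xi_{21}=\epsilon_{12}(e_2-e_1)$. At degree five this contributes
$-10\epsilon_{12}(t_1+t_2)(t_1-t_2)^4$. The coefficient of $t_1^3t_2^2$ is
$-20\epsilon_{12}$, so $\epsilon=0$ and the map is one-to-one.

\medskip
All cases are now covered and (\ref{N2}) is proved. For $B=k+1$ the expression
in (\ref{N2}) equals $k(k+2)(k-5)/6$ at $r=4$ and
$\binom{k+5}{4}-(k+1)(3k+5)$ at $r=5$. For $k=1$ and $r=6$ it equals 1. We
conclude that $k+1$ bins allow a test even with the background (\ref{gen}), and
that the lowest order which gives one is
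\begin{equation}
r=6\ \ (k=1),\qquad r=5\ \ (2\le k\le5),\qquad r=4\ \ (k\ge6). \label{orders}
\end{equation}

\section{Left, central and right detectors}

We return to the setting of \cite{BZ3}: a symmetric collision, bins $L,C,R$,
identical left and right counters, and the 12 moments up to third order. We now
allow a background in the central bin as well.

Consider two different sources which are mirror images of each other, as in the
wounded nucleon model. The difference of their profiles is proportional to
$(1,0,-1)$. Together with $\sum_bw_b=0$ this gives $w=(1,-2,1)$, and $Mw=0$
becomes
\begin{align}
f_{LLR}-f_{LCR}&=f_{LR}\,(f_{LL}+f_{LR}-2f_{LC}), \label{A1}\\
f_{LLC}+f_{LCR}-2f_{LCC}&=f_{LC}\,(f_{LL}+f_{LR}-2f_{CC}). \label{A2}
\end{align}
For one source, $W$ contains also $(1,0,-1)$. Inserting it into (\ref{low}) and
using (\ref{A1}), we obtain in addition
\begin{equation}
f_{LR}=f_{LC},\qquad f_{LLR}=f_{LLC}. \label{A3}
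\end{equation}
In both cases (\ref{low}) gives the leading background parameters,
\begin{equation}
\eta_L=f_{LL}+f_{LR}-2f_{LC},\qquad \eta_C=f_{CC}-f_{LC}. \label{eta}
\end{equation}

There are no further constraints. Indeed, the parameters are the two mean
multiplicities, the normalized coefficients of $\Phi$ (two for one source, four
for two), and two numbers for each kind of contaminated detector. Since $W$ is
known, (\ref{cal}) and (\ref{model}) determine all of them. This leaves
$12-8=4$ constraints for one source and $12-10=2$ for two. A clean central bin
adds two constraints in each case\footnote{For one source this makes six,
rather than the five quoted in \cite{BZ3}. In the notation of that paper the
moments are unchanged by $p_i\to\lambda p_i$, $p_C\to\lambda p_C$,
$F_i\to\lambda^{-i}F_i$, so one of the seven parameters is redundant.}.

If the three detectors also have an unknown noise, one source still implies, by
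(\ref{robust}),
\begin{equation}
K_{LLC}K_{LR}=K_{LLR}K_{LC}.
\end{equation}

We conclude that three uncalibrated detectors with the response (\ref{model})
can test both pictures. A violation of (\ref{A3}) excludes a single source. A
violation of (\ref{A1}) or (\ref{A2}) excludes also two mirror sources,
whatever their profiles and their joint multiplicity distribution.

\section{Summary and comments}

The test of \cite{BZ3} was extended to any number of correlated sources, with
unknown cascades in every detector. The rank of the matrix (\ref{M}) is a lower
bound on the number of sources. It is generically equal to that number as soon
as there is one more bin than there are sources, and the backgrounds then
follow from (\ref{cal}). The number of constraints is exactly (\ref{N1}). With
source-dependent backgrounds and noise it is exactly (\ref{N2}).

We add several comments.

(i) It was remarked in \cite{BZ3} that predictions require more than two bins.
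This holds for two mirror bins at third order, but not in general. For one
source and any two contaminated bins, (\ref{test}) gives
$f_{112}-f_{122}=f_{12}(f_{11}-f_{22})$. For mirror bins this is an identity,
and a constraint first appears at fourth order, where 8 moments depend on 7
parameters.

(ii) The asymmetry of the fireball was estimated in \cite{BBZ} from
$F_{LL}-F_{LR}$, which is sensitive to cascades. For two mirror sources,
(\ref{eta}) shows that the value of $f_{LL}-f_{LR}$ without background equals
the measured $2(f_{LC}-f_{LR})$.

(iii) The size of a violation has a simple meaning. For Poisson emission with
normalized densities $1+\delta_b$, take $\sum_bw_b=0$ and put
$q=\sum_bw_b\delta_b$. Direct substitution gives, for any cascades,
\[
f_{ac}\,(Mw)_{ac}=\langle\delta_a\delta_c\,q\rangle
-\langle\delta_a\delta_c\rangle\langle(\delta_a+\delta_c)\,q\rangle .
\]
The signal starts at third order in the fluctuations and may be small in narrow
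centrality classes. We have not estimated the number of events required.

(iv) Only equalities were counted. Positivity of probabilities adds
inequalities, such as $\eta_b\ge0$. For the general background (\ref{gen}) we
found the number of constraints, but gave them in closed form only in
(\ref{robust}).

(v) Two assumptions about the apparatus remain. Different primary objects must
cascade independently, which excludes saturation. Also, one object must not
feed two bins, so the gaps between bins should exceed the range of decays and
showers.

To conclude, under these two assumptions the number of sources can be tested
without knowing the response of any detector, and the test needs no more bins
than it would with perfect detectors.

\end{document}
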